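\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{12pt}{12pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:} }
\newcommand{\done}{\ \rule{5pt}{5pt}}

\begin{document}

\begin{center}
{\LARGE\bf Absolutely trianalytic tori\\[2mm] and the K\"ahler cone}
\end{center}
\begin{center}
Claude\\
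Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact hyperk\"ahler manifold of maximal holonomy, and $T$
a complex torus immersed in $M$ with absolutely trianalytic image.
Soldatenkov and Verbitsky proved that $b_1(T)$ is divisible by
$2^{\lfloor (b_2(M)-1)/2\rfloor}$. We give a short proof of this theorem,
in which the complex structure $I$ of $M$ stays fixed and only the
K\"ahler class varies. Each K\"ahler class $a$ gives a hyperk\"ahler triple
$(I,J_a,K_a)$. On $T$, a suitable multiple of $K_a$ depends linearly on
$a$, and the quaternionic relations become Clifford relations.
The proof uses the Calabi-Yau theorem and the Hodge index theorem.
It needs no deformation theory, no Fujiki relations and no
classification of Clifford algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Absolutely trianalytic subvarieties}

Let $M$ be a compact connected manifold. A {\bf hyperk\"ahler structure}
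on $M$ consists of complex structures $I,J,K$ with $IJ=-JI=K$, together
with a metric $g$ which is K\"ahler for each of them. We write
$\omega_L=g(L\,\cdot,\cdot)$, $L=I,J,K$, for the three K\"ahler forms.
Then $\Omega=\omega_J+\sqrt{-1}\,\omega_K$ is a holomorphic symplectic
form on $(M,I)$. In what follows, Hodge types and K\"ahler classes always
refer to $I$.

\begin{definition}
(\cite{V1}, \cite[Definition 1.5]{SV})
A closed complex subvariety $Z\subset(M,I)$ is {\bf trianalytic} if it is
also complex analytic for $J$ and $K$. It is {\bf absolutely trianalytic}
if this holds for every hyperk\"ahler structure $(I,J',K',g')$ on $M$
with the same $I$.
\end{definition}

\begin{remark}\label{tangent}
Suppose that a trianalytic subvariety $Z$ is the image of a holomorphic
immersion $f\colon X\to(M,I)$, with $X$ compact and connected. Then all
the subspaces $df(T_pX)$ are invariant under $I,J,K$. Indeed, for $p$ in a
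dense subset of $X$, the point $f(p)$ is a smooth point of $Z$ for both
$I$ and $J$, and $df(T_pX)=T_{f(p)}Z$. Invariance at the other points
follows by continuity.
\end{remark}

The interest of this notion comes from the work of Verbitsky: on a very
general deformation of $(M,I)$, every subvariety is absolutely trianalytic
(\cite{V1}; see also \cite[Section 1.1]{SV}). He showed in \cite{V2} that
Hilbert schemes of points on a K3 surface have no proper absolutely
trianalytic subvarieties of positive dimension. Absolutely trianalytic
tori were excluded for the two O'Grady manifolds by Soldatenkov and
Verbitsky (\cite{SV}), and for generalized Kummer varieties by Kurnosov
(\cite{K}).

\subsection{K\"ahler classes and hyperk\"ahler metrics}

\begin{definition}
A compact hyperk\"ahler manifold $M$ has {\bf maximal holonomy} if it is
simply connected and $\Omega$ spans $H^{2,0}(M)$.
\end{definition}

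We use three classical theorems. The first two are the existence and
uniqueness parts of the Calabi-Yau theorem.

\begin{theorem}\label{Yau}
(\cite{Y}, \cite{B})
Let $(M,I,J,K,g)$ be a hyperk\"ahler manifold of maximal holonomy. For
every K\"ahler class $a$ there is a hyperk\"ahler structure
$(I,J_a,K_a,g_a)$ on $M$ such that the form $\omega_a=g_a(I\,\cdot,\cdot)$
represents $a$.\done
\end{theorem}

\begin{theorem}\label{Calabi}
(\cite{Ca})
On a compact complex manifold of dimension $d$, two cohomologous K\"ahler
forms $\omega,\omega'$ with $\omega^d=(\omega')^d$ are equal.\done
\end{theorem}

\begin{theorem}\label{Hodge}
(Hodge index theorem; \cite[Section 6.3]{Vo})
Let $h$ be a K\"ahler class on a compact connected complex manifold of
dimension $d\geqslant2$, and $b$ a non-zero real $(1,1)$-class.
If $\int h^{d-1}b=0$, then $\int h^{d-2}b^2<0$.\done
\end{theorem}

\subsection{Main result: the dimension of an absolutely trianalytic torus}

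The purpose of this paper is to give a simple proof of the main theorem
of \cite{SV}.

\begin{theorem}\label{main}
(Soldatenkov and Verbitsky, \cite[Theorem 1.19 and Section 2]{SV})
Let $M$ be a hyperk\"ahler manifold of maximal holonomy, and put
$k=b_2(M)$. Suppose that $T$ is a compact complex torus of positive
dimension and $f\colon T\to(M,I)$ is a holomorphic immersion whose image is
absolutely trianalytic. Then $2^{\lfloor(k-1)/2\rfloor}$ divides $b_1(T)$.
In particular,
\[
b_1(T)\geqslant 2^{\lfloor(k-1)/2\rfloor}.
\]
\end{theorem}

\pf See Subsection \ref{proof}.\done

\medskip

The proof in \cite{SV} starts from the fact that the class of $f(T)$
remains a Hodge class on all deformations of $M$. The generalized Fujiki
relations, which rest on the local Torelli theorem, then identify the
Pfaffian on $f^*H^2(M)$ with a power of the Bogomolov-Beauville-Fujiki
form. From this one computes the ranks of the degenerate forms in
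$f^*H^2(M)$, obtaining a $k$-symplectic structure. An analysis of the
eigenvalues of the operators $\omega_1^{-1}\omega_2$, for
$\omega_i\in f^*H^2(M)$, gives a Clifford module, and the classification
of Clifford algebras gives the bound.

The method of $k$-symplectic structures was developed further in
\cite{V3} and \cite{KSV}. Exponential bounds of the same kind also come
from the universal property of the Kuga-Satake construction, which Charles
proved in the non-polarized case using Mumford-Tate groups (\cite{Ch}).
Fu, Wang, Wang and Zheng give a short argument for the weaker, linear
estimate $b_1(T)\geqslant k-2$ (\cite[proof of Proposition 4.1]{FWWZ}).

We keep from \cite{SV} the idea that the operators $\omega_1^{-1}\omega_2$
should satisfy Clifford relations. Our observation is that these relations
can be read off from the definition of an absolutely trianalytic
subvariety. For a K\"ahler class $a$, the operator
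$(f^*\omega_J)^{-1}f^*a$ is a multiple of the complex structure $K_a$, so
it anticommutes with $I$ and has scalar square. It is also linear in $a$,
and the K\"ahler cone is open. This replaces the whole passage through
deformations, Fujiki relations and $k$-symplectic structures, and the
Bogomolov-Beauville-Fujiki form is not needed either.

The remaining ingredients are well known. The flatness of hyperk\"ahler
metrics on a torus is classical, and Lemma \ref{Hurwitz} goes back to
Hurwitz (\cite{H}). The comparison \eqref{volume} of K\"ahler and
symplectic volumes is basic to the theory of trianalytic subvarieties;
Kurnosov applied it to tori in \cite{K}.

Subsections \ref{more} and \ref{ksympl} recover some companion results of
\cite{SV} by the same method. They are not used in the proof of
Theorem \ref{main}.

\section{K\"ahler classes and Clifford relations}

\subsection{Anticommuting operators on vector spaces}

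\begin{lemma}\label{Hurwitz}
Let $E_1,\dots,E_N$ be pairwise anticommuting operators on a
finite-dimensional real or complex vector space $V$, with $E_j^2=\pm1$.
Then $2^{\lfloor N/2\rfloor}$ divides $\dim V$.
\end{lemma}

\pf We may assume that $N\geqslant2$ and, after complexifying and
rescaling, that $V$ is complex and $E_j^2=1$. The operator
$P=\sqrt{-1}\,E_1E_2$ satisfies $P^2=1$. It anticommutes with $E_1$, so
$E_1$ exchanges its two eigenspaces, and each has dimension
$\frac12\dim V$. It commutes with $E_3,\dots,E_N$, so these $N-2$ operators
act on each eigenspace. The lemma follows by induction.\done

\subsection{Application to absolutely trianalytic tori}\label{proof}

Let $(M,I,J,K,g)$ have maximal holonomy, with $\dim_\C M=2n$ and
$b_2(M)=k$. The K\"ahler classes form an open cone in the
$(k-2)$-dimensional space $W=H^{1,1}(M,\R)$.

For each K\"ahler class $a$, take a structure $(I,J_a,K_a,g_a)$ as in
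Theorem \ref{Yau}. Its holomorphic symplectic form equals
$\lambda(a)\Omega$ for some $\lambda(a)\in\C^*$, because $\Omega$ spans
$H^{2,0}(M)$. Rotating $J_a,K_a$ in the plane they span, we make
$\lambda(a)$ real and positive. The K\"ahler forms of this structure are
then $\omega_a$, $\lambda(a)\omega_J$ and $\lambda(a)\omega_K$. For the
class $h=[\omega_I]$ we take the original structure, so that
$\lambda(h)=1$.

Since $I=J_aK_a$, we have
\begin{equation}\label{key}
\omega_a(u,v)=g_a(J_aK_au,v)=\omega_J(\lambda(a)K_au,v).
\end{equation}
Also, on any subspace of $T_pM$ of real dimension $4m$ which is invariant
under $I,J_a,K_a$, we have
\begin{equation}\label{volume}
\omega_a^{2m}=\lambda(a)^{2m}\,\omega_J^{2m},
\end{equation}
because both sides are $(2m)!$ times the volume form of $g_a$ on that
subspace.

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}

\step1 {\em The forms $f^*\omega_J$ and $f^*\omega_a$ are translation
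invariant.} By Remark \ref{tangent}, the tangent spaces of $T$ are
invariant under $I,J_a,K_a$ for every K\"ahler class $a$. Hence
$\dim_\R T=4m$ for some $m$, the form $f^*\omega_J$ is non-degenerate, and
\eqref{key} and \eqref{volume} hold on $T$. Holomorphic forms on a torus
are translation invariant, so $f^*\omega_J=\operatorname{Re}f^*\Omega$ is
invariant. By \eqref{volume}, so is $(f^*\omega_a)^{2m}$. Thus the K\"ahler
form $f^*\omega_a$ has the same cohomology class and the same top power as
each of its translates. By Theorem \ref{Calabi}, it is equal to them.

\step2 {\em The Clifford relations.} Let $V=T_0T=H_1(T,\R)$. Representing
classes by invariant forms, we identify $H^2(T,\R)$ with $\Lambda^2V^*$.
Define a linear map $\rho\colon H^2(M,\R)\to\End(V)$ by
\[
(f^*x)(u,v)=(f^*\omega_J)(\rho(x)u,v).
\]
For a K\"ahler class $a$, the invariant representative of $f^*a$ is
$f^*\omega_a$, by Step 1. Therefore \eqref{key} says that
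\[
\rho(a)=\lambda(a)K_a|_V .
\]
So $\rho(a)$ anticommutes with $I$, and $\rho(a)^2$ is a scalar. Both
properties are polynomial conditions on $a$. They hold on an open cone in
$W$, hence on all of $W$:
\begin{equation}\label{clifford}
\rho(x)I=-I\rho(x),\qquad \rho(x)^2=-Q(x)\qquad\text{for all }x\in W.
\end{equation}
Here $Q(x)=-\operatorname{tr}(\rho(x)^2)/\dim V$ is a quadratic form on
$W$, equal to $\lambda^2$ on the K\"ahler cone.

\step3 {\em The form $Q$ has signature $(1,k-3)$.} We have $Q(h)=1$. Let
$b\in W$ be non-zero and $Q$-orthogonal to $h$. For small $t$ the class
$h+tb$ is K\"ahler, and integrating \eqref{volume} over $M$ gives
\[
\int_M(h+tb)^{2n}=\bigl(1+t^2Q(b)\bigr)^n\int_Mh^{2n}.
\]
Comparing the coefficients of $t$ and of $t^2$, we find
\[
\int_Mh^{2n-1}b=0,\qquad (2n-1)\int_Mh^{2n-2}b^2=Q(b)\int_Mh^{2n}.
\]
By Theorem \ref{Hodge}, $Q(b)<0$.

\medskip

Now choose a $Q$-orthogonal basis $h,e_1,\dots,e_{k-3}$ of $W$ with
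$Q(e_j)=-1$. By \eqref{clifford} and its polarization, the $k-1$ operators
\begin{equation}\label{operators}
I,\ \rho(h),\ \rho(e_1),\ \dots,\ \rho(e_{k-3})
\end{equation}
anticommute pairwise. The first two have square $-1$, and the others have
square $1$. By Lemma \ref{Hurwitz}, $2^{\lfloor(k-1)/2\rfloor}$ divides
$\dim V=b_1(T)$.\done

\subsection{O'Grady manifolds and the second Betti number}\label{more}

The signs of the squares give an extra factor of $2$ for some values of
$k$. This is needed for the 6-dimensional O'Grady manifold, which is
treated in \cite{SV} using the table of real Clifford algebras.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, if $4$ divides $k$, then
$2^{k/2}$ divides $b_1(T)$. In particular, no such $T$ exists when $M$ is
a deformation of one of the two O'Grady manifolds.
\end{corollary}

\pf Let $C$ be the product of the $N=k-1$ operators \eqref{operators}.
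Since $N\equiv3\pmod4$, it commutes with each of them, and
$C^2=(-1)^{N(N-1)/2}=-1$. Lemma \ref{Hurwitz}, applied to the complex
vector space $(V,C)$, shows that $2^{k/2-1}$ divides $\frac12b_1(T)$.

The O'Grady manifolds have real dimensions $12$ and $20$, and second Betti
numbers $8$ and $24$ (\cite{O}, \cite{R}). The torus would have real
dimension at least $2^4$ and $2^{12}$ respectively, which exceeds that
of $M$.\done

\medskip

The second bound of \cite{SV} concerns arbitrary absolutely trianalytic
subvarieties. It follows from \eqref{volume} and the Hodge index theorem.

\begin{proposition}
(\cite[Corollary 1.17]{SV})
Let $M$ have maximal holonomy, let $X$ be a compact connected complex
manifold of positive dimension, and let $f\colon X\to(M,I)$ be a
holomorphic immersion with absolutely trianalytic image. Then $f^*$ is
injective on $H^2(M,\C)$. In particular, $b_2(X)\geqslant b_2(M)$.
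\end{proposition}

\pf By Remark \ref{tangent}, $\dim_\R X=4m$ for some $m$, and
\eqref{volume} gives
\[
0<\int_X(f^*a)^{2m}=\lambda(a)^{2m}\int_X(f^*\omega_J)^{2m}
\]
for all K\"ahler classes $a$. Hence $f^*[\Omega]\neq0$, and $\lambda(a)$
depends only on $f^*a$. Since $f^*$ is real and respects the Hodge
decomposition, it remains to consider $b\in W$ with $f^*b=0$. For small
$t$ we have $\lambda(h+tb)=1$, so $\int_M(h+tb)^{2n}$ is independent of
$t$ by \eqref{volume}. Then $\int_Mh^{2n-1}b=\int_Mh^{2n-2}b^2=0$, and
$b=0$ by Theorem \ref{Hodge}.\done

\section{Additional remarks and an open question}

\subsection{Recovering the $k$-symplectic structure}\label{ksympl}

In \cite{SV}, the Clifford relations are deduced from a $k$-symplectic
structure on $H_1(T,\C)$. We can now go in the opposite direction. Keep the
notation of Subsection \ref{proof}, and extend $\rho$ and $Q$ to complex
coefficients. For
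\[
x=w+s[\omega_J]+t[\omega_K]\in H^2(M,\C),\qquad w\in W\otimes\C,
\]
put $q(x)=Q(w)+s^2+t^2$. This is a real quadratic form with $3$ positive
and $k-3$ negative squares.

\begin{proposition}
Let $x\in H^2(M,\C)$ be non-zero. The 2-form $f^*x$ on $V\otimes\C$ is
non-degenerate if $q(x)\neq0$, and has rank $\frac12\dim V$ if $q(x)=0$.
In the terminology of \cite{SV}, the space $f^*H^2(M,\C)$ is a
{\bf non-degenerate real $k$-symplectic structure}.
\end{proposition}

\pf We have $\rho([\omega_J])=1$ and $\rho([\omega_K])=-I$. Thus
$\rho(x)=s+A$, where $A=\rho(w)-tI$, and $A^2=s^2-q(x)$ by
\eqref{clifford}. If $q(x)\neq0$, then $\rho(x)$ is invertible, since
$(s+A)(s-A)=q(x)$.

Suppose that $q(x)=0$ and $s\neq0$. Each of the operators
\eqref{operators} anticommutes with an invertible operator, so it has trace
zero. Hence $\operatorname{tr}A=0$. As $A^2=s^2$, the operator $A$ is
diagonalizable, and its eigenvalues $s$ and $-s$ have equal
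multiplicities. So $s+A$ has rank $\frac12\dim V$.

Finally, suppose that $q(x)=s=0$, so that $A^2=0$. On the hyperplane $s=0$
the form $q$ is non-degenerate and $\rho(y)^2=-q(y)$. Hence
$A\rho(y)+\rho(y)A=1$ for some $y$ in this hyperplane. It follows that
$\ker A=\operatorname{im}A$, and the rank is again $\frac12\dim V$.\done

\subsection{Smaller families of metrics}

\begin{remark}
Let $L\subset W$ be a $d$-dimensional subspace containing $h$. Suppose only
that $f(T)$ is trianalytic for the structures $(I,J_a,K_a,g_a)$ with
$a\in L$ close to $h$. The proof of Theorem \ref{main}, with $L$ in place
of $W$, produces $d+1$ anticommuting operators and shows that
$2^{\lfloor(d+1)/2\rfloor}$ divides $b_1(T)$. The same exponent occurs,
under different assumptions, in \cite[Corollary 7.6]{V3}. That result
concerns symplectic tori in a generic member of a $d$-dimensional family
of projective hyperk\"ahler manifolds.
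\end{remark}

\begin{question}
Which values of $d$ occur for tori of positive dimension in manifolds of
maximal holonomy? In particular, can one have $L=W$, that is, does an
absolutely trianalytic torus exist?
\end{question}

\end{document}
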